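\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\semP}{[\![\mathcal{P}]\!]}
\newcommand{\Pmax}{\mathbb{P}^{\max}}
\newcommand{\Pmin}{\mathbb{P}^{\min}}
\newcommand{\reg}{\mathsf{reg}}
\newcommand{\inv}{\mathit{inv}}
\newcommand{\prob}{\mathit{prob}}
\newcommand{\eps}{\varepsilon}

\title{Endpoints and Midpoints Suffice for One-Clock Initialised\\
Clock-Dependent Probabilistic Timed Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a clock-dependent probabilistic timed automaton, the probabilities attached
to an edge may vary with the values of the clocks. Sproston showed that
quantitative and qualitative reachability problems can be solved in polynomial
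time when there is one clock, the dependencies are affine, and the automaton is
initialised. His proof passes through interval Markov decision processes and
open interval Markov chains. We give a short proof that uses only ordinary
finite Markov decision processes. Evaluating probabilities at the
\emph{endpoints} of clock intervals preserves the maximum and minimum
reachability probabilities. Evaluating them at the \emph{midpoints} preserves
the existence of a scheduler that attains probability $0$ or $1$, even without
initialisation.
\end{abstract}

\noindent\textbf{Keywords:} timed automata, Markov decision processes,
probabilistic model checking.

\section{Introduction}

Many systems must meet deadlines while being subject to random events.
Probabilistic timed automata~\cite{GJ95,KNSS02} describe such systems by
combining the clocks of timed automata~\cite{AD94} with the nondeterministic and
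probabilistic choices of Markov decision processes (MDPs). In the
\emph{clock-dependent} extension of the formalism~\cite{Spr21a}, the likelihood
of an event can also change continuously as time passes.

For example, consider a machine that works in a location $\mathrm{W}$ and is
stopped for servicing at a moment when its clock $x$ lies in $(0,1)$. With
probability $x$ it turns out to be damaged, and moves permanently to a location
$\mathrm{D}$. With probability $1-x$ it resets the clock and resumes work in
$\mathrm{W}$. Every servicing schedule carries some risk of damage, and a
schedule with a fixed period leads to damage almost surely. Yet the total risk
can be made arbitrarily small by using periods that shrink quickly. Thus the
optimal probability and its attainability are separate questions. (This is a
timed version of an example in~\cite{Spr18}.)

With three clocks, quantitative reachability is undecidable for this
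formalism~\cite{Spr21a}. A memoryless variant of the one-clock case is studied
in~\cite{Spr24}. Our subject is the main theorem of Sproston~\cite{Spr21b}:
quantitative and qualitative reachability problems can be solved in polynomial
time for automata that have one clock, have affine clock dependencies, and are
\emph{initialised}. Informally, the last condition says that the clock takes an
integer value between any two edges that depend on it. The proof
in~\cite{Spr21b} puts schedulers into a normal form, simulates them exactly in
both directions by those of an interval MDP, and translates the interval MDP
into an interval Markov chain with open intervals. It then applies algorithms
developed for such chains~\cite{CHK13,PLSS13,CK15,Spr18}.

We prove the theorem without any of these steps, by treating the two questions
of the example separately. Optimal probabilities are read from a finite
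\emph{endpoint MDP}. To realise them in the automaton, it is enough to imitate
one memoryless deterministic scheduler, and to do so only approximately.
Attainability of $0$ and $1$ is read from a finite \emph{midpoint MDP}, which is
simply a part of the automaton's semantics. The proof consists of three short
lemmata, and its only external ingredients are textbook facts on finite MDPs and
Markov chains.

Several of the ideas have precedents. The partition of the clock values is that
of~\cite{LMS04,JLS08}. Evaluating clock-dependent probabilities at the corners
of regions was introduced in~\cite{Spr21a}, following the corner-point
abstraction of~\cite{BBL08}. There it gives conservative bounds, and
Lemma~\ref{lem:sound} is a one-clock version of that result. The use of
endpoints in the initialised case, and the device of keeping the clock low until
a non-constant edge is taken, come from~\cite{Spr21b}. For open interval Markov
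chains, closing the intervals is known to preserve optimal
probabilities~\cite{CK15}, and both geometrically decreasing probabilities and
the choice of one representative distribution per support appear
in~\cite{Spr18}. Our contribution is a direct argument on the automaton
(Lemmata~\ref{lem:approx} and~\ref{lem:mid}) that makes the interval models
unnecessary.

Section~\ref{sec:mdp} fixes terminology for MDPs, and Section~\ref{sec:pta}
defines the automata. The two finite MDPs and the proof of the theorem are given
in Section~\ref{sec:translation}.

\section{Markov Decision Processes}\label{sec:mdp}

\subsection{Preliminaries.}
All distributions are discrete, that is, they have countable support. An
\emph{MDP} has a set of states and, for each state $s$, a non-empty set of
\emph{available actions}. Each action $a$ available in $s$ has a distribution
$\Delta(s,a)$ over states, and the elements of its support are the
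\emph{successors} of $s$ under $a$. A \emph{path} is a finite or infinite
sequence $s_0a_0s_1a_1\cdots$ in which $a_i$ is available in $s_i$ and $s_{i+1}$
is a successor of $s_i$ under $a_i$.

A \emph{scheduler} maps each finite path to a distribution over the actions
available in its last state. It is \emph{memoryless} if its choice depends only
on that state, and \emph{deterministic} if it always gives probability $1$ to a
single action. Each of our MDPs comes with an initial state. A scheduler $\sigma$
then induces the usual probability measure $\Pr^\sigma$ on infinite paths from
that state. A \emph{$\sigma$-path} is a finite path from the initial state that
has positive probability under $\sigma$.

Given a target set $T$ of states of an MDP $\mathcal{M}$, let $\Diamond T$ be
the event that $T$ is visited, and let
\[
\Pmax(\mathcal{M})=\sup_\sigma {\Pr}^\sigma(\Diamond T),
\qquad
\Pmin(\mathcal{M})=\inf_\sigma {\Pr}^\sigma(\Diamond T).
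\]
The \emph{quantitative problems} ask, for a rational $\lambda\in[0,1]$, whether
$\Pmax(\mathcal{M})\ge\lambda$ (or $>\lambda$), and whether
$\Pmin(\mathcal{M})\le\lambda$ (or $<\lambda$). There are four \emph{qualitative
problems}. For $\lambda\in\{0,1\}$, problem $(\exists\lambda)$ asks whether
$\Pr^\sigma(\Diamond T)=\lambda$ for some scheduler $\sigma$, and problem
$(\forall\lambda)$ asks whether this holds for all schedulers.

\subsection{Finite Models.}
We use two standard facts; see \cite[Sections~10.1 and~10.6]{BK08}
and~\cite{FKNP11}.

\begin{fact}\label{fact:mdp}
Let $\mathcal{M}$ have finitely many states and actions, and rational
probabilities. Then $\Pmax(\mathcal{M})$ and $\Pmin(\mathcal{M})$ can be
computed exactly in polynomial time by linear programming, and each is attained
by a memoryless deterministic scheduler.
\end{fact}

\begin{fact}\label{fact:mc}
In a finite Markov chain, suppose that there is a path to $T$ from every state
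that can be visited before $T$. Then $T$ is visited with probability $1$.
\end{fact}

\section{Clock-Dependent Probabilistic Timed Automata with One Clock}
\label{sec:pta}

The model is that of~\cite{Spr21b}. There is a single clock $x$, with values in
$\mathbb{R}_{\ge0}$. A \emph{clock constraint} is a conjunction of comparisons
$x\sim c$, with $c\in\mathbb{N}$ and ${\sim}\in\{<,\le,\ge,>\}$. A
\emph{one-clock clock-dependent probabilistic timed automaton} (1c-cdPTA)
$\mathcal{P}=(L,\inv,\prob)$ consists of:
\begin{itemize}
\item a finite set $L$ of \emph{locations};
\item for each $l\in L$, an \emph{invariant} $\inv(l)$, which is either $x\le c$,
or $x<c$ with $c\ge1$;
\item a finite set $\prob$ of \emph{probabilistic edges} $p=(l,g,\wp)$, called
edges for short. Here $l$ is the \emph{source} location, the \emph{guard} $g$ is
a clock constraint, and $\wp$ assigns to each clock value $t$ a distribution
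$\wp[t]$ over \emph{outcomes} $(X,l')\in\{\emptyset,\{x\}\}\times L$.
\end{itemize}
We write $I^p$ for the interval of clock values that satisfy $g\wedge\inv(l)$.

The semantics of $\mathcal{P}$ is an MDP $\semP$ whose states are the pairs
$(l,v)$ such that $v$ satisfies $\inv(l)$. The action $(t,p)$ is available in
$(l,v)$ if $p=(l,g,\wp)$ has source $l$, $t\ge v$ and $t\in I^p$. It lets the
clock advance to $t$ and draws an outcome $(X,l')$ from $\wp[t]$. The next state
is $(l',0)$ if $X=\{x\}$ (a \emph{reset}), and $(l',t)$ otherwise. As
in~\cite{Spr21b}, automata are assumed to be well formed: every state has an
available action, and outcomes of positive probability lead to pairs that
satisfy their invariants.

An instance of a reachability problem specifies an initial location $l_0$ and a
set $F\subseteq L$. The initial state is $s_0=(l_0,0)$, and the target consists
of the states whose location is in $F$. We denote the target by $F$ as well, in
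$\semP$ and in the MDPs derived from it.

\subsection{Affine Clock Dependencies.}
All edges are assumed to be \emph{affine}. This means that for each edge
$p=(l,g,\wp)$ and outcome $e$ there are rationals $c^p_e$ and $d^p_e$ such that
$\wp[t](e)=c^p_e+d^p_e\,t$ on the closure of $I^p$. The edge is \emph{constant}
if $d^p_e=0$ for all $e$. These coefficients, and the constants in clock
constraints, are written in binary.

A non-negative affine function on an interval is identically zero if it vanishes
at an interior point. Hence:
\begin{quote}
(S)\quad An outcome of $p$ that has positive probability at some point of $I^p$
has positive probability throughout the interior of $I^p$.
\end{quote}

\subsection{Initialisation.}
A \emph{symbolic path fragment} is a sequence $p_0e_0p_1\cdots e_{n-1}p_n$, with
$n\ge1$, of edges $p_i=(l_i,g_i,\wp_i)$ and outcomes $e_i=(X_i,l_{i+1})$, such
that for each $i<n$ we have $\wp_i[t](e_i)>0$ throughout the interior of
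$I^{p_i}$. The automaton is \emph{initialised} if every such fragment with $p_0$
and $p_n$ non-constant has an index $0\le i<n$ for which $X_i=\{x\}$ or
$I^{p_i}\cap I^{p_{i+1}}$ has at most one element.

\begin{rem}
This is the condition that~\cite{Spr21b} describes in words and uses in its
proofs. The formula printed there differs in two details. First, it omits $i=0$
from the intersection clause. Allowing $i=0$ only enlarges the class, and is
needed for the introductory example of that paper.

Second, it asks for positivity on all of $I^{p_i}$, which overlooks outcomes
whose probability vanishes only at an included endpoint. These outcomes must be
counted. Take two consecutive edges with $I^p=[0,1]$ and no resets, which succeed
with probabilities $x$ and $1-x$ respectively, and otherwise lead to a sink. Each
of their outcomes vanishes somewhere, so the printed formula would admit this
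automaton. However, the maximum probability of two successes is
$\max_{t\le t'}t(1-t')=\frac14$, whereas the interval MDP of~\cite{Spr21b} has
value $1$.
\end{rem}

\section{Translation from 1c-cdPTAs to Finite MDPs}\label{sec:translation}

Fix $\mathcal{P}$, $l_0$ and $F$. We define the endpoint MDP $\mathcal{E}$ and
the midpoint MDP $\mathcal{H}$, and then compare each of them with $\semP$.

Let $0=b_0<b_1<\dots<b_m$ list $0$ and the constants in the guards and
invariants of $\mathcal{P}$. The \emph{basic intervals} are, in increasing order,
\[
[b_0,b_0]<(b_0,b_1)<[b_1,b_1]<\dots<[b_m,b_m].
\]
Let $[v]$ be the basic interval containing $v$. Every guard and invariant holds
either everywhere or nowhere on a basic interval. The \emph{region} of a state
$(l,v)$ is $\reg(l,v)=(l,[v])$. For a basic interval $B$ and an edge $p$, we say
that $(B,p)$ is \emph{enabled} in the region $(l,B')$ if $p$ has source $l$,
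$B\ge B'$ and $B\subseteq I^p$. Thus $(t,p)$ is available in $(l,v)$ exactly when
$([t],p)$ is enabled in $\reg(l,v)$ and $t\ge v$.

\subsection{MDP Constructions.}
Let $p=(l,g,\wp)$, let $B\subseteq I^p$ be a basic interval, and let $t$ be in
the closure of $B$. Define the distribution $\mu_{B,p}[t]$ as follows: draw
$(X,l')$ from $\wp[t]$, and return $(l',[0,0])$ if $X=\{x\}$ and $(l',B)$
otherwise. For $t\in B$, this is the distribution of the next region under the
action $(t,p)$. Let $b$ and $b'$ be the two endpoints of $B$, in either order
(they coincide if $B$ is a singleton). As $p$ is affine,
\begin{equation}\label{eq:affine}
\mu_{B,p}[(1-\theta)b+\theta b']
=(1-\theta)\,\mu_{B,p}[b]+\theta\,\mu_{B,p}[b']
\qquad\text{for all }\theta\in[0,1].
\end{equation}
Taking $\theta=\frac12$ shows that $\mu_{B,p}[b]$ and $\mu_{B,p}[b']$ are also
supported on regions.

The states of the \emph{endpoint MDP} $\mathcal{E}$ are the regions, with initial
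state $\reg(s_0)$. The actions available in a region $q$ are the triples
$(B,p,b)$ such that $(B,p)$ is enabled in $q$ and $b$ is an endpoint of $B$. The
distribution of this action is $\mu_{B,p}[b]$.

Next, let $\hat v$ be the midpoint of $[v]$. The \emph{rounding} of a state
$s=(l,v)$ is $\hat s=(l,\hat v)$, and that of an action $a=(t,p)$ is
$\hat a=(\hat t,p)$. Rounding is monotone and preserves basic intervals. Together
with (S), this gives:
\begin{quote}
(R)\quad If $a$ is available in $s$, then $\hat a$ is available in $\hat s$, and
the successors of $\hat s$ under $\hat a$ are exactly the roundings of the
successors of $s$ under $a$.
\end{quote}
The \emph{midpoint MDP} $\mathcal{H}$ is the restriction of $\semP$ to rounded
states and rounded actions, with initial state $s_0=\hat s_0$. By (R), it is
closed under successors and has an action in every state.

\begin{exa}
Consider the machine of the introduction, with $F=\{\mathrm{D}\}$. In
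$\mathcal{E}$, the region $(\mathrm{W},[0,0])$ has two actions. The endpoint $0$
loops with probability $1$, and the endpoint $1$ moves to $\mathrm{D}$ with
probability $1$. Hence $\Pmin(\mathcal{E})=0$, reflecting that the risk can be
made arbitrarily small. In $\mathcal{H}$, the only action of $(\mathrm{W},0)$
moves to $\mathrm{D}$ with probability $\frac12$. Hence $\Pmin(\mathcal{H})>0$,
reflecting that the risk cannot be removed.
\end{exa}

\subsection{Correctness of the Endpoint MDP.}
The \emph{trace} of a finite path of $\semP$ or $\mathcal{E}$ is its sequence of
regions. We write $\Pr^\sigma(\rho)$ for the probability that the sequence of
regions visited under $\sigma$ begins with $\rho$. The first lemma shows that
$\mathcal{E}$ can reproduce every scheduler of the automaton.

\begin{lem}\label{lem:sound}
For each scheduler $\sigma$ of $\semP$, there is a scheduler $\pi$ of
$\mathcal{E}$ such that $\Pr^\pi(\Diamond F)=\Pr^\sigma(\Diamond F)$.
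\end{lem}

\begin{proof}
Let $\rho$ be a trace with $\Pr^\sigma(\rho)>0$, ending in the region $q$.
Conditioned on $\rho$, the distribution of the next region is a weighted average
of distributions $\mu_{[t],p}[t]$, where each $([t],p)$ is enabled in $q$.
By~\eqref{eq:affine}, it is therefore a weighted average of the distributions of
the actions of $\mathcal{E}$ available in $q$. After every path with trace
$\rho$, let $\pi$ choose these actions with these weights. On other traces,
define $\pi$ arbitrarily. By induction on length, every trace has the same
probability under $\pi$ as under $\sigma$, and the claim follows.
\end{proof}

For the converse there are two obstacles: an open interval does not contain its
endpoints, and the clock cannot run backwards. We overcome the first by
approaching the endpoints with summable errors. We overcome the second by taking
constant edges near the left endpoint. Initialisation then ensures that the clock
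is still low when its value matters.

\begin{lem}\label{lem:approx}
Let $\mathcal{P}$ be initialised. For each memoryless deterministic scheduler
$\pi$ of $\mathcal{E}$ and each $\eps\in(0,1)$, there is a scheduler $\sigma$ of
$\semP$ such that $|\Pr^\sigma(\Diamond F)-\Pr^\pi(\Diamond F)|\le\eps$.
\end{lem}

\begin{proof}
Let $\eps_k=\eps/2^{k+1}$ for $k\ge0$. Consider a finite path $r$ of $\semP$ that
ends in $(l,v)$ and in which $k$ steps use non-constant edges. Let $(B,p,b)$ be
the choice of $\pi$ in $\reg(l,v)$, and let $|B|$ be the length of $B$. Let $t^-$
and $t^+$ be the points of $B$ at distance $\eps_k|B|$ from its left and right
endpoints, respectively. As $\eps_k<\frac12$, we have $t^-\le t^+$. Put
\[
t=\begin{cases}
t^+ & \text{if $p$ is non-constant and $b$ is the right endpoint of $B$,}\\
t^- & \text{otherwise.}
\end{cases}
\]
After $r$, the scheduler $\sigma$ chooses $(\max(v,t),p)$. Since $t\in B$ and
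$[v]\le B$, we have $\max(v,t)\in B$, so this action is available.

We claim that \emph{if $r$ is a $\sigma$-path and $p$ is non-constant, then
$v\le t$}. This is immediate unless $B$ is open and $v\in B$. In that case,
consider the part of $r$ that follows the last state whose clock value is outside
$B$. Such a state exists because $0\notin B$. Every step of this part is taken at
a clock value in $B$ and does not reset the clock. Suppose that one of these
steps used a non-constant edge. By (S), the edges and outcomes from that step
onwards, followed by $p$, would form a symbolic path fragment. It would have no
reset, and all of its intervals $I^{p_i}$ would contain $B$, contradicting
initialisation. So all of these steps use constant edges. In each of them,
$\sigma$ therefore used the present $k$ and $B$, and hence the present $t^-$. The
first step raised the clock to $t^-$, and the others left it there. Thus
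$v=t^-\le t$, which proves the claim.

Now let $r$ be a $\sigma$-path. If $p$ is constant, the next region has
distribution $\mu_{B,p}[b]$, just as under $\pi$. If $p$ is non-constant, then by
the claim and~\eqref{eq:affine} it has distribution
\[
\mu_{B,p}[t]\ \ge\ (1-\eps_k)\,\mu_{B,p}[b]\qquad\text{(pointwise)}.
\]
The trace of $r$ determines the edges chosen along $r$, and hence $k$. Along any
trace, each factor $1-\eps_k$ is incurred at most once, because the step that
incurs it increases $k$. Multiplying the conditional probabilities along a trace
$\rho$, we obtain
\[
{\Pr}^\sigma(\rho)\ \ge\ {\Pr}^\pi(\rho)\prod_{k\ge0}(1-\eps_k)
\ \ge\ (1-\eps)\,{\Pr}^\pi(\rho).
\]
Sum this inequality over the traces of length $n$ that visit $F$, and separately
over those that do not. Letting $n\to\infty$ gives
\[
{\Pr}^\sigma(\Diamond F)\ge(1-\eps)\,{\Pr}^\pi(\Diamond F),
\qquad
1-{\Pr}^\sigma(\Diamond F)\ge(1-\eps)\bigl(1-{\Pr}^\pi(\Diamond F)\bigr).
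\]
Hence the two reachability probabilities differ by at most $\eps$.
\end{proof}

\subsection{Correctness of the Midpoint MDP.}
It remains to decide whether probability $0$ or $1$ is attained. Given a
scheduler that attains it, we round all the actions that it uses and choose among
them at random.

\begin{lem}\label{lem:mid}
Let $\lambda\in\{0,1\}$. Some scheduler of $\semP$ reaches $F$ with probability
$\lambda$ if and only if some scheduler of $\mathcal{H}$ does.
\end{lem}

\begin{proof}
We may assume that $l_0\notin F$. As $\mathcal{H}$ is a restriction of $\semP$,
any scheduler of $\mathcal{H}$ extends to a scheduler of $\semP$ with the same
behaviour from $s_0$.

Conversely, let $\sigma$ be a scheduler of $\semP$ with
$\Pr^\sigma(\Diamond F)=\lambda$. Call a $\sigma$-path \emph{pending} if it does
not visit $F$. For each pending path $r$, with last state $s$, and each action
$a$ in the support of $\sigma(r)$, \emph{mark} $\hat a$ at $\hat s$. Let $U$ be
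the set of states of $\mathcal{H}$ that have a marked action; it contains $s_0$.
Let $\pi$ be a memoryless scheduler of $\mathcal{H}$ that, in each state of $U$,
chooses uniformly among the marked actions.

By (R), in the finite Markov chain induced by $\pi$, the transitions from states
of $U$ are exactly the roundings of the steps by which $\sigma$ extends pending
paths. Each such step either yields a pending path or enters $F$. So the chain
stays in $U$ until it enters $F$.

If $\lambda=0$, no such step enters $F$, and so the chain never does. If
$\lambda=1$, every pending path, having positive probability, extends to a
$\sigma$-path that enters $F$. Rounding this extension up to its first visit to
$F$ shows that the chain has a path to $F$ from every state of $U$. By
Fact~\ref{fact:mc}, it reaches $F$ with probability $1$.
\end{proof}

We can now derive the main theorem of~\cite{Spr21b}.

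\begin{thm}
For affine initialised 1c-cdPTAs, the quantitative problems and all four
qualitative problems are decidable in polynomial time.
\end{thm}

\begin{proof}
Each of $\mathcal{E}$ and $\mathcal{H}$ has at most $(2m+1)|L|$ states and at
most $2(2m+1)|\prob|$ actions per state. Each transition probability is a sum of
at most two numbers $c^p_e+d^p_e\,t$, where $t$ is an endpoint or midpoint of a
basic interval. So both MDPs can be built in polynomial time, and by
Fact~\ref{fact:mdp} their maximum and minimum probabilities can be computed in
polynomial time.

Lemma~\ref{lem:sound} gives $\Pmax(\semP)\le\Pmax(\mathcal{E})$ and
$\Pmin(\semP)\ge\Pmin(\mathcal{E})$. Applying Lemma~\ref{lem:approx} to the
optimal schedulers of Fact~\ref{fact:mdp}, and letting $\eps\to0$, gives the
opposite inequalities. Thus
\[
\Pmax(\semP)=\Pmax(\mathcal{E}),\qquad \Pmin(\semP)=\Pmin(\mathcal{E}),
\]
which solves the quantitative problems. For the qualitative problems, we have
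\begin{align*}
(\forall0)&\iff\Pmax(\mathcal{E})=0, & (\forall1)&\iff\Pmin(\mathcal{E})=1,\\
(\exists0)&\iff\Pmin(\mathcal{H})=0, & (\exists1)&\iff\Pmax(\mathcal{H})=1.
\end{align*}
The first line follows from the two equalities and the definitions of supremum
and infimum. The second follows from Lemma~\ref{lem:mid}, since the optima of the
finite MDP $\mathcal{H}$ are attained.
\end{proof}

\section{Conclusion}

All the reachability problems considered in~\cite{Spr21b} reduce to computing the
maximum and minimum reachability probabilities of two finite MDPs of polynomial
size. No exact correspondence between schedulers is needed: approximation
suffices for the optimal probabilities, and supports suffice for the attainment
of $0$ and $1$.

Initialisation is used only once, for the claim in the proof of
Lemma~\ref{lem:approx}. In particular, Lemma~\ref{lem:mid} shows that
$(\exists0)$ and $(\exists1)$ are decidable in polynomial time for all affine
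1c-cdPTAs. So is $(\forall0)$, because by (R) there is a path from $s_0$ to $F$
in $\semP$ exactly when there is one in $\mathcal{H}$. This covers three of the
four qualitative problems for non-initialised automata, a direction for future
work raised in~\cite{Spr21b}. Our argument does not decide $(\forall1)$ or the
quantitative problems without initialisation.

\end{document}
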